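\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Serre}{Serre}

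\begin{document}

\begin{center}
{\Large\bf The homotopy type of $d$-cluster complexes}
\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the homotopy type of the complex of completions of an arbitrary rigid object in the $d$-cluster category of a finite dimensional hereditary algebra, over any field. If $r$ summands are missing, this complex is pure of dimension $r-1$ and is homotopy equivalent to a wedge of $(r-1)$-spheres. The spheres are indexed by the decompositions of the perpendicular category into $d$ representation-finite pieces. Purity and the case $r=1$ are the theorems of Zhou--Zhu and Wr{\aa}lsen on maximal rigid objects and on the $d+1$ complements. It follows that the generalized cluster complexes of arbitrary root systems are homotopy Cohen--Macaulay, and that the cluster complex of every representation-infinite hereditary algebra is contractible. These statements were known in finite type and in affine type, respectively. We also show that the higher Cohen--Macaulay connectivity known in finite type fails in general, for every $d$.
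\end{abstract}

\section{Introduction}

The cluster category of a hereditary algebra was defined in \cite{BMRRT} as a model for the combinatorics of acyclic cluster algebras. Its higher analogues, the $d$-cluster categories, are triangulated and $(d+1)$-Calabi--Yau \cite{Ke}. In finite type their rigid objects are the faces of the generalized cluster complexes of Fomin and Reading \cite{FR}, see \cite{Th,Zh}. Zhu \cite{Zh} used this description to attach such complexes to infinite root systems.

\medskip

Let $H$ be a finite dimensional hereditary algebra with $n$ simple modules, and let $\Delta^d(\cH)$ be the simplicial complex of basic rigid objects in its $d$-cluster category. Zhou and Zhu \cite{ZZ}, and independently Wr{\aa}lsen \cite{Wr}, proved two theorems about these objects. First, a basic rigid object is maximal rigid if and only if it is $d$-cluster tilting, if and only if it has $n$ indecomposable summands. Second, an almost complete $d$-cluster tilting object has exactly $d+1$ complements. Over an algebraically closed field, the mutation graph is moreover connected \cite{ZZ}. For $d=1$, Hubery \cite{Hu} proved connectedness for all hereditary artin algebras.

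\medskip

These results describe the completions of a rigid object when one summand is missing, and say that the completions are connected when more are missing. The higher topology has been determined in two situations. In finite type, Athanasiadis and Tzanaki \cite{AT} proved that $\Delta^d(\cH)$ is shellable and $(d+1)$-Cohen--Macaulay, and it is a wedge of a Fuss--Catalan number of spheres, see \cite{STW}. For $d=1$, Qiu and Tang \cite{QT} proved that the complex is contractible for Euclidean quivers, and Yan and Zhu \cite[Theorem A.1]{YZ} proved this for all affine root systems. To our knowledge the homotopy type was not known for general wild algebras when $d=1$, nor in infinite type when $d\ge2$.

\medskip

We determine it for all $H$, all $d$ and all rigid objects. Let $U$ be a basic rigid object with $n-r$ indecomposable summands. The facets of its link in $\Delta^d(\cH)$ are the completions of $U$, and its perpendicular category $U^\perp$ is the module category of a hereditary algebra with $r$ simple modules. Our main result, Theorem \ref{main}, is the following.

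\begin{quote}\em
The link of $U$ is pure of dimension $r-1$. It is homotopy equivalent to a wedge of $(r-1)$-spheres, one for each semiorthogonal decomposition $(\cW_0,\dots,\cW_{d-1})$ of $U^\perp$ in which every $\cW_i$ is representation-finite or zero.
\end{quote}

Purity gives the first theorem of \cite{ZZ,Wr}. For $r=1$ there are $d$ decompositions, and a wedge of $d$ zero-dimensional spheres consists of $d+1$ points; this is the second theorem. Our proof uses neither of them. For $U=0$ and $d=1$, the result says that the cluster complex is contractible whenever $H$ is representation-infinite.

\medskip

Section 2 collects the background and identifies the links of $\Delta^d(\cH)$. In Section 3 we show that the complex of rigid modules is homotopy equivalent to the set of non-negative vectors on which the Euler form is positive. In Section 4 we attach a canonical semiorthogonal decomposition to each rigid object. Section 5 uses these decompositions to filter $\Delta^d(\cH)$, and proves the main theorem. Section 6 contains the applications, and shows that two further properties proved in \cite{AT} fail in infinite type. We do not decide whether $\Delta^d(\cH)$ is always shellable.

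\medskip

Some of our tools come from other work. The open sets in Section 3 are a variant of Asai's neighbourhoods of $g$-vector cones \cite{As}. He and Le \cite{HL} used the cover by such sets to find the homotopy type of the $\tau$-tilting complexes of certain surface algebras. Lemma \ref{cover} is a substitute, valid for real vectors and over any field, for Kac's canonical decomposition \cite{Kac}. The two kinds of inclusion used in Section 4, Serre and sincere, are categorical counterparts of two orders on noncrossing partitions studied in finite type by Biane and Josuat-Verg\`es \cite{BJV}.

\section{Background on rigid objects and perpendicular categories}

Let $H$ be a finite dimensional hereditary algebra over a field $K$, with simple modules $E_1,\dots,E_n$, where $n\ge1$, and their projective covers $P_1,\dots,P_n$. Let $\cH$ be the category of finite dimensional $H$-modules, $\cD$ its bounded derived category, $\tau$ the Auslander--Reiten translate, and $D=\Hom_K(-,K)$. Put $|M|=\dim_KM$ and $\hom(M,N)=\dim_K\Hom(M,N)$.

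The class of $M$ in the basis of simple modules is written $[M]\in\mathbb Z^n$. The Euler form
\[
\langle[M],[N]\rangle=\hom(M,N)-\dim_K\Ext^1(M,N)
\]
is extended to $\mathbb R^n$, and we omit the square brackets inside it. Put $q(x)=\langle x,x\rangle$ and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. Note that $\langle P_i,x\rangle$ is a positive multiple of the coordinate $x_i$.

For a module or a class of modules $M$, let $M^\perp$ consist of the modules $N$ with $\Hom(M,N)=0=\Ext^1(M,N)$, and define ${}^\perp M$ dually. If $Y$ is indecomposable and not projective, then $\Ext^1(Y,\tau Y)\ne0$, and for every module $Z$
\begin{equation}\label{AR}
\Hom(Z,\tau Y)\cong D\Ext^1(Y,Z),\qquad \Ext^1(Z,\tau Y)\cong D\Hom(Y,Z).
\end{equation}
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is also indecomposable. A sequence $(X_1,\dots,X_s)$ of exceptional modules is \emph{exceptional} if $X_i\in X_j^\perp$ for $i<j$.

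\begin{prop}\label{facts}
\begin{enumerate}
\item If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then every non-zero map $X\to Y$ is injective or surjective. The indecomposable summands of a basic rigid module can be ordered into an exceptional sequence.
\item If $0\to N\to M\to N'\to0$ is exact and not split, then $\dim_K\End M<\dim_K\End(N\oplus N')$.
\item $H$ is representation-finite if and only if $q$ is positive definite.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[Section 4]{HR}, and for (3) see \cite{DR}. For (2), left exactness gives $\hom(M,M)\le\hom(N\oplus N',M)\le\hom(N\oplus N',N\oplus N')$. The second inequality is strict, because the identity of $N'$ does not lift to $M$.
\end{proof}

A full subcategory of $\cH$ is \emph{wide} if it is closed under kernels, cokernels and extensions. We call it \emph{admissible} if it is the smallest wide subcategory containing some exceptional sequence, possibly empty. The next facts are standard, see \cite{GL,CB,Ri} and \cite[Appendix A]{HK}.

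\begin{prop}\label{perp}
Let $\cW$ be the admissible subcategory generated by an exceptional sequence of length $s$.
\begin{enumerate}
\item $\cW$ is equivalent to the module category of a finite dimensional hereditary algebra with $s$ simple modules. We put $\rk\cW=s$.
\item $\cW^\perp$ and ${}^\perp\cW$ are admissible of rank $n-s$, and ${}^\perp(\cW^\perp)=\cW=({}^\perp\cW)^\perp$.
\end{enumerate}
\end{prop}

Thus everything we prove for $\cH$ applies to its admissible subcategories. In particular, an inclusion of admissible subcategories of equal rank is an equality. For $M\in\cW$, let $\Serre_\cW(M)$ be the Serre subcategory of $\cW$ generated by $M$. It is admissible, and has the form $\cW\cap Z^\perp$ for a projective object $Z$ of $\cW$. We say that $M$ is \emph{sincere in $\cW$} if $\Serre_\cW(M)=\cW$.

\begin{defn}
A \emph{$d$-decomposition} of an admissible subcategory $\cS$ is a sequence $\bW=(\cW_0,\dots,\cW_{d-1})$ of admissible subcategories of $\cS$, possibly zero, such that $\cW_i\subseteq\cW_j^\perp$ for $i<j$ and $\sum_i\rk\cW_i=\rk\cS$. It is \emph{of finite type} if each $\cW_i$ has only finitely many indecomposable objects up to isomorphism.
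\end{defn}

By Proposition \ref{perp}, the members of a decomposition generate $\cS$. Moreover $\cW_0=\cS\cap\bigcap_{j\ge1}\cW_j^\perp$, and $(\cW_1,\dots,\cW_{d-1})$ is a decomposition of $\cS\cap{}^\perp\cW_0$.

\medskip

Fix $d\ge1$ and put $F=\tau^{-1}[d]$. The \emph{$d$-cluster category} is the orbit category $\cC=\cD/F$. Up to isomorphism, each of its objects has a unique representative of the form
\begin{equation}\label{form}
T=T_0\oplus T_1[1]\oplus\dots\oplus T_{d-1}[d-1]\oplus P[d],
\end{equation}
with $T_i\in\cH$ and $P$ projective \cite[Proposition 2.2]{ZZ}. Let $\cF\subseteq\cD$ consist of these representatives. It consists exactly of the direct sums $Y$ of non-negative shifts of modules such that $\Hom_\cD(Y,\cH[l])=0$ for all $l>d$.

An object $T$ is \emph{rigid} if $\Ext^k_\cC(T,T)=0$ for $1\le k\le d$. It is \emph{$d$-cluster tilting} if $\add T$ consists exactly of the objects $Y$ with $\Ext^k_\cC(T,Y)=0$ for $1\le k\le d$. The simplicial complex $\Delta^d(\cH)$ has the indecomposable rigid objects as vertices and the basic rigid objects as faces, both up to isomorphism. All complexes carry the weak topology.

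An object $T$ of $\cD$ is \emph{presilting} if $\Hom_\cD(T,T[k])=0$ for all $k>0$. The following description of rigid objects is known, compare \cite{Wr,BRT}.

\begin{lem}\label{rigid}
For $X,Y\in\cF$ and $1\le k\le d$,
\[
\Ext^k_\cC(X,Y)\cong\Hom_\cD(X,Y[k])\oplus D\Hom_\cD(Y,X[d+1-k]).
\]
Hence the object \eqref{form} is rigid if and only if it is presilting in $\cD$. This holds if and only if each $T_i$ is rigid, $T_i\in T_j^\perp$ for $i<j$, and $\Hom(P,T_i)=0$ for all $i$.
\end{lem}

\begin{proof}
The left side is the sum over $l\in\mathbb Z$ of the spaces
\[
\Hom_\cD(X,F^lY[k])\cong D\Hom_\cD(Y,F^{-l-1}X[d+1-k]).
\]
The first expression vanishes for $l\ge1$ and the second for $l\le-2$, since the target is then a sum of objects of $\cH[m]$ with $m>d$. The remaining assertions follow because $H$ is hereditary.
\end{proof}

So the indecomposable summands of $T_0\oplus\dots\oplus T_{d-1}\oplus P$ form an exceptional sequence when $T$ is basic rigid. We write $T^\perp$ for the right perpendicular category of this module. If $T$ has $n-r$ summands, then $r\ge0$ and $T^\perp$ is admissible of rank $r$.

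We shall use silting reduction in the following form \cite[Theorems 3.1 and 3.7]{IY}. Let $U\in\cD$ be presilting, and let $\cZ_U$ consist of the objects $Y$ with $\Hom_\cD(U,Y[k])=0=\Hom_\cD(Y,U[k])$ for all $k>0$. Then the quotient functor induces an equivalence $\cZ_U/[\add U]\to\cD/\thick U$. An object $Y\in\cZ_U$ is presilting if and only if its image is.

\begin{prop}\label{link}
For every basic rigid object $U$, the link $\lk U$ in $\Delta^d(\cH)$ is isomorphic to $\Delta^d(U^\perp)$.
\end{prop}

\begin{proof}
Suppose first that $U$ is indecomposable. If $U=P_i[d]$, the claim is immediate from Lemma \ref{rigid}. So let $U=X[j]$ with $0\le j<d$, and put $\cW=X^\perp$. The left adjoint $\pi$ of the inclusion $D^b(\cW)\to\cD$ identifies $\cD/\thick X$ with $D^b(\cW)$. For a module $M$, the object $\pi M$ is the cone of the evaluation map $\mathrm{RHom}(X,M)\otimes_{\End X}X\to M$. Its indecomposable summands therefore lie in $\cW$ or $\cW[1]$.

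Let $\cF_\cW\subseteq D^b(\cW)$ be the analogue of $\cF$. Let $Y=M[i]\not\cong U$ be indecomposable, with $U\oplus Y$ presilting. By silting reduction, it suffices to show that $Y\in\cF$ if and only if $\pi Y\in\cF_\cW$.

If $i<j$, then $M\in\cW$ and $\pi Y=Y$, so the claim is clear. Let $i\ge j$. By adjunction, $\pi Y\in\cF_\cW$ if and only if $\Hom_\cD(Y,\cW[l])=0$ for all $l>d$. This holds when $Y\in\cF$. It fails when $i>d$, because $\pi Y\neq 0$. In the remaining case $i=d$ and $M$ is not projective. Then $X\in M^\perp$, so $\tau M\in\cW$ by \eqref{AR}, and $\Hom_\cD(Y,\tau M[d+1])\ne0$. Thus it fails here as well.

In both cases, the isomorphism we have constructed sends a vertex $Y$ of $\lk U$ to an object whose perpendicular category in $U^\perp$ is $(U\oplus Y)^\perp$. The general statement now follows by induction on the number of summands.
\end{proof}

\section{The complex of rigid modules}

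Let $\Delta_+(\cH)$ be the simplicial complex of basic rigid modules, and let $\partial\Delta_+(\cH)$ be the subcomplex of those which are not sincere in $\cH$. In this section we compare this pair with
\[
\Omega=\{x\in\mathbb R^n_{\ge0}\mid q(x)>0\},\qquad
\partial\Omega=\{x\in\Omega\mid x_i=0\text{ for some }i\}.
\]
For $x\in\mathbb R^n_{\ge0}$, let $\cR_x$ be the class of modules $M$ such that
\[
\langle x,Q\rangle>0\quad\text{and}\quad\langle L,x\rangle>0
\]
for all non-zero quotients $Q$ and all non-zero submodules $L$ of $M$. This class is closed under direct summands.

\begin{lem}\label{Rx}
Let $x\in\mathbb R^n_{\ge0}$.
\begin{enumerate}
\item $\Ext^1(Y,X)=0$ for all $X,Y\in\cR_x$.
\item If $x_i=0$, then no module in $\cR_x$ has $E_i$ as a composition factor.
\item If $X_1\oplus\dots\oplus X_s$ is rigid and $x=\sum_ja_j[X_j]$ with all $a_j>0$, then every $X_j$ lies in $\cR_x$.
\end{enumerate}
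\end{lem}

\begin{proof}
(1) We may assume that $Y$ is indecomposable and not projective. If $\Ext^1(Y,X)\ne0$, there is a non-zero map $X\to\tau Y$. Let $Q$ be its image and $C$ its cokernel. Applying $\tau^{-1}=\Ext^1(DH,-)$ gives an exact sequence
\[
0\to\Hom(DH,C)\to\tau^{-1}Q\to Y.
\]
Its first term is a projective module $P$. So $[\tau^{-1}Q]=[P]+[L]$ for a submodule $L$ of $Y$. As a submodule of $\tau Y$, the module $Q$ has no non-zero injective summand. Hence \eqref{AR} gives
\[
\langle x,Q\rangle=-\langle\tau^{-1}Q,x\rangle=-\langle P,x\rangle-\langle L,x\rangle\le0,
\]
contrary to $X\in\cR_x$.

(2) Let $L$ be the image of a non-zero map from $P_i$ to a module in $\cR_x$. The kernel is projective, so $0<\langle L,x\rangle\le\langle P_i,x\rangle$. Thus $x_i>0$.

(3) If $Q$ is a non-zero quotient of $X_j$, then $\Ext^1(X_i,Q)=0$ for all $i$. So $\langle x,Q\rangle\ge a_j\hom(X_j,Q)>0$. The argument for submodules is dual.
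\end{proof}

The next lemma is the key step. We approximate large multiples of $x$ by the classes of modules with few extensions.

\begin{lem}\label{cover}
If $x\in\Omega$, then $\cR_x$ contains an exceptional module.
\end{lem}

\begin{proof}
By Lemma \ref{Rx}(1), it suffices to show that $x\ge0$ and $\cR_x=0$ imply $q(x)\le0$.

Let $\cX$ consist of the modules all of whose quotients $Q$ satisfy $\langle Q,x\rangle\le0$. Let $\cY$ consist of the modules all of whose non-zero submodules $L$ satisfy $\langle L,x\rangle>0$. Then $(\cX,\cY)$ is a torsion pair \cite[Proposition 3.1]{BKT}. We have
\begin{equation}\label{signs}
\langle B,x\rangle\le0\quad(B\in\cX),\qquad\langle x,C\rangle\le0\quad(C\in\cY).
\end{equation}
The first inequality holds by definition. If the second failed, a submodule $L\subseteq C$ of least dimension with $\langle x,L\rangle>0$ would be a non-zero module in $\cR_x$.

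For a positive integer $m$, let $z\in\mathbb Z^n$ be obtained by rounding down the coordinates of $mx$, and put $e=z-mx$. Constants in the symbol $O(\cdot)$ will depend only on $H$ and $x$. There are pairs $(B,C)\in\cX\times\cY$ with $[B]+[C]=z$, for instance the torsion and torsion-free parts of a module of class $z$. Choose such a pair so that
\begin{enumerate}
\item[(i)] $\langle C,x\rangle$ is minimal;
\item[(ii)] subject to (i), $|C|$ is maximal;
\item[(iii)] subject to (i) and (ii), $\dim_K\End B+\dim_K\End C$ is minimal.
\end{enumerate}

\emph{Step 1: $\Ext^1(B,C)=0$.} Let $0\to C\to M\to B\to0$ be exact. Let $B'$ be the torsion submodule of $M$ and $C'=M/B'$, so that $(B',C')$ is another such pair. The map $C\to C'$ has kernel $L=C\cap B'$, and its cokernel is a quotient of $B$. Therefore
\[
\langle C',x\rangle\le\langle C,x\rangle-\langle L,x\rangle.
\]
By (i) and $C\in\cY$, this forces $L=0$ and $\langle C',x\rangle=\langle C,x\rangle$. By (ii), the injective map $C\to C'$ is bijective, so the sequence splits.

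\emph{Step 2: there are few rigid summands.} Write $B=\bigoplus_jB_j$ and $C=\bigoplus_iC_i$ with indecomposable summands. The classes $\cX$ and $\cY$ are closed under summands and extensions. So (iii) and Proposition \ref{facts}(2) give
\[
\Ext^1(B_j,B_{j'})=0\quad(j\ne j'),\qquad\Ext^1(C_i,C_{i'})=0\quad(i\ne i').
\]
Let $B^0$ and $C^0$ be the sums of the rigid $B_j$ and of the rigid $C_i$, and let $s_B$ and $s_C$ be the numbers of these summands. Then $\Ext^1(B^0,B)=0=\Ext^1(C,C^0)$. Also $C\in B^\perp$, by Step 1. Using \eqref{signs} we get
\begin{align*}
\dim_K\End C^0&\le\hom(C,C^0)=\langle z,C^0\rangle\le\langle e,C^0\rangle=O(m),\\
\dim_K\End B^0&\le\hom(B^0,B)=\langle B^0,z\rangle\le\langle B^0,e\rangle=O(m).
\end{align*}
A rigid module has at most $n$ non-isomorphic indecomposable summands. If it has $s$ summands counted with multiplicity, its endomorphism algebra thus has dimension at least $s^2/n$. Hence $s_B$ and $s_C$ are $O(m^{1/2})$.

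\emph{Step 3: $\hom(C,B)=O(m^{3/2})$.} Suppose that $\Hom(C_i,B_j)\ne0$. Proposition \ref{facts}(1) applies, since $\Ext^1(B_j,C_i)=0$.

If $|C_i|\le|B_j|$, then all non-zero maps $C_i\to B_j$ are injective. Evaluation at a non-zero element of $C_i$ shows that $\hom(C_i,B_j)\le|B_j|$. Moreover $C_i$ is rigid, because $\Ext^1(C_i,C_i)$ is a quotient of $\Ext^1(B_j,C_i)$.

If $|C_i|>|B_j|$, then all non-zero maps are surjective. Dually, $\hom(C_i,B_j)\le|C_i|$ and $B_j$ is rigid. Summing over all $i,j$ gives
\[
\hom(C,B)\le s_C|B|+s_B|C|=O(m^{3/2}).
\]

Finally, $C\in B^\perp$ and \eqref{signs} give
\[
q(z)=\langle B,z\rangle+\langle z,C\rangle+\langle C,B\rangle
\le\langle B,e\rangle+\langle e,C\rangle+\hom(C,B)=O(m^{3/2}).
\]
Dividing by $m^2$ and letting $m\to\infty$, we obtain $q(x)\le0$.
\end{proof}

Define $\iota:\Delta_+(\cH)\to\mathbb R^n_{\ge0}$ by $\sum_ja_jX_j\mapsto\sum_ja_j[X_j]$. The value of $q$ at this point is $\sum_{i,j}a_ia_j\hom(X_i,X_j)>0$, so $\iota$ takes values in $\Omega$.

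\begin{prop}\label{omega}
The map $\iota:(\Delta_+(\cH),\partial\Delta_+(\cH))\to(\Omega,\partial\Omega)$ is a homotopy equivalence of pairs.
\end{prop}

\begin{proof}
For $X$ exceptional put $N_X=\{x\in\Omega\mid X\in\cR_x\}$. This set is open in $\Omega$, because the submodules of $X$ have only finitely many classes. By Lemma \ref{cover} the sets $N_X$ cover $\Omega$. Choose a locally finite partition of unity $(\phi_X)$ subordinate to this cover. By Lemma \ref{Rx}(1) and (2), the formula
\[
\rho(x)=\sum_X\phi_X(x)\,X
\]
defines a continuous map $\rho:(\Omega,\partial\Omega)\to(\Delta_+(\cH),\partial\Delta_+(\cH))$.

Let $p\in\Delta_+(\cH)$ and $x=\iota(p)$. By Lemma \ref{Rx}(3), all vertices occurring in $p$ or in $\rho(x)$ belong to $\cR_x$. So they span a face, which is not sincere if $p\in\partial\Delta_+(\cH)$. The straight-line homotopy therefore joins the identity to $\rho\iota$ through maps of pairs. It is continuous, since only finitely many functions $\phi_X\iota$ are non-zero on each simplex.

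Conversely, let $x\in\Omega$ and $u=\iota\rho(x)$. Then $q(x)>0$ and $q(u)>0$, and $(x,u)>0$ by the definition of $\cR_x$. So the segment from $x$ to $u$ lies in $\Omega$. By Lemma \ref{Rx}(2), it lies in $\partial\Omega$ if $x$ does. Hence $\iota\rho$ is also homotopic to the identity through maps of pairs.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{positive}
\begin{enumerate}
\item If $H$ is representation-finite, then $(\Delta_+(\cH),\partial\Delta_+(\cH))$ is homotopy equivalent to the pair formed by an $(n-1)$-simplex and its boundary.
\item If $H$ is representation-infinite, then $\partial\Delta_+(\cH)$ is a strong deformation retract of $\Delta_+(\cH)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1) we have $\Omega=\mathbb R^n_{\ge0}\setminus\{0\}$, and Proposition \ref{omega} gives the claim.

In case (2), the symmetric matrix of the form $(-,-)$ has non-positive entries off the diagonal, and its least eigenvalue is non-positive. By the Perron--Frobenius theorem, this eigenvalue has an eigenvector $\delta\ge0$. Thus $(y,\delta)\le0$ for all $y\ge0$, and in particular $q(\delta)\le0$.

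For $x\in\Omega$ put $t(x)=\min\{x_i/\delta_i\mid\delta_i>0\}$. If $0\le t\le t(x)$, then $y=x-t\delta$ satisfies $0\le y\le x$ and
\[
0<q(x)=q(y)+t\,(y,\delta)+t^2q(\delta)\le q(y).
\]
So $(x,s)\mapsto x-s\,t(x)\delta$, for $0\le s\le1$, is a homotopy in $\Omega$. It preserves $\partial\Omega$ and ends in $\partial\Omega$. Hence $\partial\Omega\to\Omega$ is a homotopy equivalence. By Proposition \ref{omega}, so is $\partial\Delta_+(\cH)\to\Delta_+(\cH)$. For the inclusion of a subcomplex, this is equivalent to (2).
\end{proof}

\section{The decomposition attached to a rigid object}

By Lemma \ref{rigid}, rigid modules chosen from the members of a $d$-decomposition combine to a rigid object of $\cC$. The same object may arise from many decompositions. We show that exactly one of them is minimal, in a sense measured by the following weight.

For an admissible subcategory $\cW$ of $\cH$ put
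\[
h(\cW)=\sum_S|S|,\qquad\lambda(\cW)=(n+1)\,h(\cW)-\rk\cW,
\]
where $S$ runs over the isomorphism classes of simple objects of $\cW$. Both are non-negative integers.

\begin{lem}\label{weight}
Let $\cW'\subseteq\cV$ be admissible, let $M\in\cW'$, and put $\cW=\Serre_\cV(M)$. Then $\cW=\cW'$ or $\lambda(\cW)<\lambda(\cW')$.
\end{lem}

\begin{proof}
The simple objects of $\cW$ are the composition factors of $M$ in $\cV$. Each of them is a composition factor, in $\cV$, of some composition factor of $M$ in $\cW'$. Hence $h(\cW)\le h(\cW')$. If the inequality is strict, then $\lambda(\cW)<\lambda(\cW')$. If equality holds, then every simple object of $\cW'$ occurs in $M$, so $\cW'\subseteq\cW$. Then either $\cW'=\cW$ or $\rk\cW'<\rk\cW$.
\end{proof}

\begin{thm}\label{canonical}
Let $\cS$ be admissible, and let $T_0,\dots,T_{d-1}\in\cS$ be rigid modules with $T_i\in T_j^\perp$ for $i<j$. Suppose that their direct sum is sincere in $\cS$.
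\begin{enumerate}
\item There is a unique $d$-decomposition $\bW$ of $\cS$ such that, for all $i$, the module $T_i$ lies in $\cW_i$ and is sincere in $\cW_i$.
\item If $\bW'\ne\bW$ is a $d$-decomposition of $\cS$ with $T_i\in\cW'_i$ for all $i$, then
\[
(\lambda(\cW_0),\dots,\lambda(\cW_{d-1}))<(\lambda(\cW'_0),\dots,\lambda(\cW'_{d-1}))
\]
in the lexicographic order.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Perpendicular categories and $\tau$ are taken in $\cS$ throughout the proof. Put
\[
T'=T_1\oplus\dots\oplus T_{d-1},\qquad\cV=T'^\perp,\qquad\cW_0=\Serre_\cV(T_0),\qquad\cS'={}^\perp\cW_0.
\]
These subcategories are admissible, and $T'\in\cS'$.

We claim that $T'$ is sincere in $\cS'$. Otherwise there is an indecomposable projective object $Y$ of $\cS'$ with $\Hom(Y,T')=0$. Then $T_0\oplus T'\in Y^\perp$. This module is sincere in $\cS$, so $Y$ is not projective in $\cS$. By \eqref{AR}, $\tau Y\in\cV$. Write $\cW_0=\cV\cap Z^\perp$ with $Z$ projective in $\cV$. Then $Z\in\cS'$, and hence
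\[
\Hom(Z,\tau Y)\cong D\Ext^1(Y,Z)=0.
\]
It follows that $\tau Y\in\cW_0$. This contradicts $Y\in{}^\perp\cW_0$, since $\Ext^1(Y,\tau Y)\ne0$. The claim is proved.

By induction, $T_1,\dots,T_{d-1}$ determine a decomposition $(\cW_1,\dots,\cW_{d-1})$ of $\cS'$. Together with $\cW_0$, it gives a decomposition $\bW$ as in (1).

Let $\bW'$ be any decomposition of $\cS$ with $T_i\in\cW_i'$ for all $i$. Then $T_0\in\cW_0'\subseteq\cV$. By Lemma \ref{weight}, either $\lambda(\cW_0)<\lambda(\cW_0')$ or $\cW_0=\cW_0'$. In the second case the remaining members of $\bW'$ decompose $\cS'$, and induction applies. This proves (2).

For uniqueness, suppose in addition that each $T_i$ is sincere in $\cW_i'$. Let $X\in\cV$ be a submodule of an object of $\cW_0'$, and let $j\ge1$. The functor $\Hom(-,X)$ vanishes on $\cW_j'$, so $\Ext^1(-,X)$ is exact on $\cW_j'$. It vanishes on the sincere object $T_j$, hence on all simple objects of $\cW_j'$, hence on $\cW_j'$. Therefore $X$ lies in $\bigcap_{j\ge1}(\cW_j')^\perp=\cW_0'$.

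Thus the wide subcategory $\cW_0'$ is closed under subobjects in $\cV$, and so is a Serre subcategory of $\cV$. Since $T_0$ is sincere in it, $\cW_0'=\cW_0$. Induction gives $\bW'=\bW$.
\end{proof}

\section{Completions of rigid objects}

Let $\mathfrak D$ be the set of all $d$-decompositions of Serre subcategories of $\cH$. For $\bW\in\mathfrak D$, write $\cS(\bW)$ for the Serre subcategory which it decomposes. Choose a well-ordering $<$ of $\mathfrak D$ that refines the lexicographic order on the vectors
\[
(\rk\cS(\bW),\lambda(\cW_0),\dots,\lambda(\cW_{d-1}))\in\mathbb Z_{\ge0}^{d+1}.
\]

Let $C(\bW)$ be the subcomplex of $\Delta^d(\cH)$ consisting of the faces \eqref{form} with $T_i\in\cW_i$ for all $i$ and $\Hom(P,\cS(\bW))=0$. By Lemma \ref{rigid} it is a join
\begin{equation}\label{join}
C(\bW)=\Delta_+(\cW_0)*\dots*\Delta_+(\cW_{d-1})*\Pi(\bW),
\end{equation}
where $\Pi(\bW)$ is the simplex on the objects $P_j[d]$ with $E_j\notin\cS(\bW)$. Call a face of $C(\bW)$ \emph{interior} if each $T_i$ is sincere in $\cW_i$. The other faces form a subcomplex $\partial C(\bW)$.

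\begin{lem}\label{filter}
The subcomplexes $C(\bW)$ cover $\Delta^d(\cH)$, and
\[
C(\bW)\cap\bigcup_{\bW'<\bW}C(\bW')=\partial C(\bW).
\]
\end{lem}

\begin{proof}
Let $T$ be a face as in \eqref{form}, and put $\cS=\Serre_\cH(T_0\oplus\dots\oplus T_{d-1})$. If $T\in C(\bW)$, then $\cS\subseteq\cS(\bW)$. If $T$ is interior, then equality holds, because each simple object of $\cW_i$ is a subquotient of $T_i$. By Theorem \ref{canonical}(1), $T$ is therefore interior in $C(\bW)$ for exactly one $\bW$.

Suppose that $T\in C(\bW')$ for some $\bW'\ne\bW$. Either $\rk\cS<\rk\cS(\bW')$, or $\cS=\cS(\bW')$ and Theorem \ref{canonical}(2) applies. In both cases $\bW<\bW'$. So each face is interior in the first subcomplex which contains it, and in no other.
\end{proof}

\begin{lem}\label{block}
Let $\bW\in\mathfrak D$ with $\cS(\bW)\ne0$. If $\cS(\bW)=\cH$ and $\bW$ is of finite type, then $C(\bW)$ is contractible and $\partial C(\bW)\simeq S^{n-2}$. Otherwise the inclusion $\partial C(\bW)\to C(\bW)$ is a homotopy equivalence.
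\end{lem}

\begin{proof}
If $\cS(\bW)\ne\cH$, then both complexes are cones with apex any vertex of $\Pi(\bW)$. So assume that $\cS(\bW)=\cH$. In \eqref{join} we may then omit $\Pi(\bW)$ and all factors with $\cW_i=0$.

Suppose that $\bW$ is of finite type. By Theorem \ref{positive}(1), the pair $(C(\bW),\partial C(\bW))$ is homotopy equivalent to the pair formed by a join of simplices and its boundary. This join is a simplex with $\sum_i\rk\cW_i=n$ vertices.

Suppose that $\cW_i$ is representation-infinite, and let $Y$ be the join of the other factors. Then $C(\bW)=\Delta_+(\cW_i)*Y$ and
\[
\partial C(\bW)=(\partial\Delta_+(\cW_i)*Y)\cup(\Delta_+(\cW_i)*Y')
\]
for a subcomplex $Y'$ of $Y$. The second term is absent if there are no other factors. By Theorem \ref{positive}(2), both $C(\bW)$ and $\partial C(\bW)$ deformation retract onto $\partial\Delta_+(\cW_i)*Y$.
\end{proof}

We come to the main theorem. A wedge of no spheres is a point, and $S^{-1}$ is the empty space.

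\begin{thm}\label{main}
Let $H$ be a finite dimensional hereditary algebra over a field, with $n$ simple modules, and let $d\ge1$. Let $U$ be a basic rigid object of the $d$-cluster category with $n-r$ indecomposable summands. Then $\lk U$ is pure of dimension $r-1$, and
\[
\lk U\ \simeq\ \bigvee_{\bW}S^{r-1},
\]
where $\bW$ runs over the $d$-decompositions of finite type of $U^\perp$.
\end{thm}

\begin{proof}
By Proposition \ref{link}, $\lk U\cong\Delta^d(U^\perp)$. This complex has a vertex if and only if $r\ge1$. Applying this to all faces shows that the facets of $\Delta^d(\cH)$ are exactly its faces with $n$ vertices. This proves purity, and settles the case $r=0$. For the homotopy type we may now replace $\cH$ by $U^\perp$, and assume that $U=0$ and $r=n\ge1$.

We build $\Delta^d(\cH)$ by attaching the complexes $C(\bW)$ in order. The first is $C(0,\dots,0)$, the simplex on $P_1[d],\dots,P_n[d]$. By Lemma \ref{filter}, each later $C(\bW)$ is attached along $\partial C(\bW)$ to the union $\Delta_{<\bW}$ of the earlier ones.

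Assume that $\Delta_{<\bW}$ is $(n-2)$-connected. If $\bW$ is a decomposition of $\cH$ of finite type, then by Lemma \ref{block} we attach a contractible complex along a subcomplex homotopy equivalent to $S^{n-2}$. The attaching map is null-homotopic, so the result is homotopy equivalent to $\Delta_{<\bW}\vee S^{n-1}$. When $n=1$, this step adds an isolated point. For every other $\bW$, the inclusion of $\Delta_{<\bW}$ in the new complex is a homotopy equivalence.

Homotopy and homology groups commute with increasing unions of subcomplexes. By transfinite induction, $\Delta^d(\cH)$ is therefore $(n-2)$-connected, and its reduced homology in degree $n-1$ is free on the $d$-decompositions of $\cH$ of finite type. An $(n-2)$-connected complex of dimension $n-1$ is homotopy equivalent to a wedge of $(n-1)$-spheres, so the theorem follows.
\end{proof}

The two theorems of \cite{ZZ,Wr} are special cases.

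\begin{cor}
A basic rigid object is maximal rigid if and only if it has $n$ indecomposable summands, if and only if it is $d$-cluster tilting. A basic rigid object with $n-1$ summands has exactly $d+1$ complements.
\end{cor}

\begin{proof}
The first equivalence is purity, and a $d$-cluster tilting object is clearly maximal rigid. Let $U$ have $n$ summands, so that $\thick U=\cD$. If $Y\in\cF$ and $\Ext^k_\cC(U,Y)=0$ for $1\le k\le d$, then $Y\in\cZ_U$ by Lemma \ref{rigid}. Silting reduction gives $Y\in\add U$, so $U$ is $d$-cluster tilting. Finally, a category of rank one has exactly $d$ different $d$-decompositions, all of finite type. So the link of a face with $n-1$ vertices consists of $d+1$ points.
\end{proof}

\section{Topology of generalized cluster complexes}

When $\cH$ is the category of representations of a valued quiver with root system $\Phi$, the complex $\Delta^d(\cH)$ is isomorphic to the generalized cluster complex of $\Phi$ defined in \cite{Zh}. So the results of this section apply to those complexes.

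A pure complex is \emph{homotopy Cohen--Macaulay} if the link $L$ of every face, including the empty face, is $(\dim L-1)$-connected. Let $\ell(H)$ be the least $d$ for which $\cH$ has a $d$-decomposition of finite type. The simple modules can be ordered into an exceptional sequence, so $\ell(H)\le n$. Clearly $\ell(H)=1$ if and only if $H$ is representation-finite. If $H$ is connected of Euclidean type, then $\ell(H)=2$, as the decomposition $(P_1^\perp,\add P_1)$ shows.

\begin{cor}\label{types}
The complex $\Delta^d(\cH)$ is homotopy Cohen--Macaulay. Suppose that $H$ is representation-infinite.
\begin{enumerate}
\item If $d<\ell(H)$, then $\Delta^d(\cH)$ is contractible. In particular, the cluster complex $\Delta^1(\cH)$ is contractible.
\item If $d\ge\ell(H)$, then $\Delta^d(\cH)$ is homotopy equivalent to a wedge of infinitely many $(n-1)$-spheres.
\end{enumerate}
\end{cor}

\begin{proof}
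By Theorem \ref{main}, only the infinitude in (2) needs proof. The set of $d$-decompositions of finite type is then non-empty, since we may append zero subcategories. Identify an admissible subcategory $\cW$ with the thick subcategory $D^b(\cW)$ of $\cD$. In this way $\tau$ acts on that set.

If the set were finite, some positive power of $\tau$ would fix a decomposition. A further power would fix, up to shift, each of the finitely many indecomposable objects in its members. Their classes span $\mathbb Z^n$, so $\tau$ would act on $\mathbb Z^n$ with finite order. This is impossible, because there are indecomposable preprojective modules of arbitrarily large dimension.
\end{proof}

The \emph{mutation graph} $G$ has the facets of $\Delta^d(\cH)$ as vertices, two being adjacent when they share $n-1$ summands. For a face $U$, let $G_U$ be the full subgraph on the facets containing $U$. The question whether mutations in two directions account for all loops in an exchange graph is discussed in \cite{KY}.

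\begin{cor}
Each graph $G_U$ is connected. If $n\ge2$, then $\pi_1(G)$ is normally generated by the loops in the subgraphs $G_U$ with $U$ having $n-2$ summands.
\end{cor}

\begin{proof}
In a pure complex whose links of positive dimension are connected, the facets containing a given face are connected through faces of codimension one \cite[Section 11]{Bj}. This gives the first claim.

The second is trivial for $n=2$, so let $n\ge3$. Consider a covering $\widetilde G\to G$ which is trivial over $G_X$ for every vertex $X$ of $\Delta^d(\cH)$. For non-empty faces $U$, the sets of components of $\widetilde G$ over the connected graphs $G_U$ form a local system on $\Delta^d(\cH)$. It is trivial, since $\Delta^d(\cH)$ is simply connected. Every edge of $G$ lies in some $G_X$, so the covering is trivial. Hence the loops in the graphs $G_X$ normally generate $\pi_1(G)$. Now apply Proposition \ref{link} and induction on $n$.
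\end{proof}

In finite type, the fact that there are $d+1$ complements has a strong form \cite{AT}: after any $d$ or fewer vertices are deleted, $\Delta^d(\cH)$ is still Cohen--Macaulay of dimension $n-1$. The positive part is also Cohen--Macaulay; for $d=1$ this part is $\Delta_+(\cH)$. Neither statement extends to infinite type.

\begin{prop}
\begin{enumerate}
\item For every $d\ge1$ there is a path algebra $H$ such that $\Delta^d(\cH)$ ceases to be Cohen--Macaulay when one suitable vertex is deleted.
\item For $J\subseteq\{1,\dots,n\}$, let $\cH_J$ be the Serre subcategory generated by the $E_j$ with $j\in J$. Then $\Delta_+(\cH)$ is homotopy equivalent to the simplicial complex $N$ of those $J$ for which $\cH_J$ is representation-finite. Every finite flag complex occurs as such a complex $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ be algebraically closed, and let $H$ be the path algebra of the quiver with $n=d+1$ vertices and two arrows $i\to j$ for all $i<j$. Its Weyl group is a free product of groups of order two, so its finite subgroups have order at most two. The classes of exceptional modules are real roots \cite{CB}. Two distinct simple objects of a representation-finite admissible subcategory would thus give two distinct reflections generating a finite group. Hence such a subcategory has rank at most one, and $\ell(H)=d+1$.

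By Corollary \ref{types}, $\Delta^d(\cH)$ is contractible. The category $P_1^\perp$ has rank $d$, and so has a $d$-decomposition of finite type. By Theorem \ref{main}, the link of $P_1[d]$ has non-zero reduced homology in degree $n-2$. By the Mayer--Vietoris sequence, so does the complex obtained by deleting $P_1[d]$. This complex has dimension $n-1$, so it is not Cohen--Macaulay.

(2) The complex $\Delta_+(\cH)$ is obtained from $\bigcup_{J\in N}\Delta_+(\cH_J)$ by attaching $\Delta_+(\cH_J)$ along $\partial\Delta_+(\cH_J)$ for all $J\notin N$, in order of increasing size. By Theorem \ref{positive}(2), this does not change the homotopy type. After rescaling, $\iota$ maps the union to $N$, viewed as a subcomplex of the standard simplex. For each non-empty $J\in N$ it maps the contractible complex $\Delta_+(\cH_J)$ to the face $J$. By the gluing lemma it is a homotopy equivalence.

Given a flag complex on $\{1,\dots,n\}$, take two arrows $i\to j$ for each non-adjacent pair $i<j$, and no other arrows. Then $N$ is the given complex.
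\end{proof}

\begin{rem}
The remaining property proved in \cite{AT} is shellability, which is stronger than being homotopy Cohen--Macaulay. We have not been able to prove or disprove that the facets of $\Delta^d(\cH)$ always admit a well-ordering which is a shelling. In view of Lemma \ref{filter} and \eqref{join}, the point to be settled is whether the deformation retraction in Theorem \ref{positive}(2) can be replaced by a shelling of $\Delta_+(\cH)$ relative to $\partial\Delta_+(\cH)$.
\end{rem}

\end{document}
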